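\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Veff}{\mathcal{V}_{\mathrm{eff}}}
\newcommand{\Ve}{\mathcal{V}_{\eps}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Non}{\mathcal{N}}
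\newcommand{\Tube}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Locking and drift of dissipative periodic optical waves\\ in an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the long-time behavior of all solutions near a stable periodic wave of the damped-driven nonlinear Schr\"odinger equation, perturbed by a heterogeneous transport term and a second pump of size $\eps$ and by a constant drift of arbitrary size. The translates of the wave deform into an invariant circle. It attracts a fixed neighborhood with asymptotic phase, at a rate independent of $\eps$. The flow on the circle is a generalized Adler equation up to a factor $1+O(\eps^2)$. Consequently, there is a closed interval of drifts for which every nearby solution converges to a stationary state, and for any other drift every nearby solution converges to one time-periodic orbit. We determine the basins of attraction, the exact convergence rates and the period, and we also treat data in $L^2$. No parity of the wave and no condition on the zeros of the effective potential is needed. This sharpens a recent theorem of Bengel. The smallness condition on the potential is optimal in the H\"older scale.
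\end{abstract}

\section{Introduction}
This paper concerns the Lugiato--Lefever equation with broken translation symmetry,
\begin{equation}\label{eq:LLE}
 u_t=\iu d u_{xx}+(c+\eps V(x))u_x-(1+\iu\omega)u+\iu|u|^2u+f+\eps F(x),\qquad u(0)=u_0,
\end{equation}
for a complex field $u$ on $\T=\R/2\pi\Z$. Here $d\neq0$, $\omega\in\R$ and $f>0$ are fixed, $V\in W^{1,\infty}(\T)$ is a real potential, and $F\in H^1(\T)$ is a complex pump profile. The parameter $\eps\ge0$ is small, whereas the drift $c\in\R$ is arbitrary. For $c=0$ and $F=0$ this is the model of \cite{Bengel,BPR}. We answer the following question.

\emph{Let $\psi$ be a stable stationary wave for $c=\eps=0$. Once $c$ and $\eps$ are switched on, to what do the solutions near $\psi$ converge, and how fast?}

The natural framework is the theory of normally hyperbolic invariant manifolds \cite{Fenichel,BLZ}. Zeng \cite{Zeng} proved that group orbits of equilibria persist under small symmetry-breaking perturbations of a semiflow. For sectorial equations, LeBlanc and Roy \cite{LR} showed that waves are blocked in a cone of the $(c,\eps)$-plane. Ding, Liang and Xu \cite{DLX} recently reduced the dynamics of bistable parabolic fronts in periodic media to circle flows. These results do not apply to \eqref{eq:LLE} as they stand: the equation is not smoothing, and already a constant transport term changes the linear flow by an amount that is not small in operator norm.

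We turn to what is known about \eqref{eq:LLE}. For $c=\eps=0$, spectrally stable waves were constructed in \cite{DH,HSS,BdR1}, and they are nonlinearly stable in $H^1$ \cite{SS}. Certain waves are also known to be stable in $L^2$ \cite{MOT}. Stationary states for nonconstant pumps were obtained in \cite{GJKR,BdR2}. For $c=0$ and $F=0$, Bengel, Pelinovsky and Reichel \cite{BPR} found that a stationary state $\psi_{*,\eps}$ branches off at each simple zero $\sigma_*$ of an effective potential $\Veff$, and that it is locally stable if $\Veff'(\sigma_*)>0$.

The closest work is that of Bengel \cite[Thm.~1]{Bengel}, which extends Promislow's renormalization method \cite{Promislow}. For $c=0$, $F=0$, smooth $V$, and data within $C_0\eps$ of a translate of $\psi$ in $H^1$, he proves that
\begin{equation}\label{eq:old1}
 \|u(t)-\psi(\cdot-\sigma(t))\|_{H^1}\le C\eps,\qquad |\dot\sigma+\eps\Veff(\sigma)|\le C\eps^2 .
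\end{equation}
If moreover $\psi$ is even and $\sigma(0)$ lies in a suitable interval around a stable simple zero of $\Veff$, he obtains
\begin{equation}\label{eq:old2}
 \|u(t)-\psi_{*,\eps}\|_{H^1}\le C\eps^{-1}\eu^{K/\eps}\eu^{-\eps\kappa_0t}
\end{equation}
for some $K,\kappa_0>0$. When $\Veff$ has no zero, the solution is described as time-periodic to leading order.

Our first result replaces \eqref{eq:old1} by an exact reduction. There is an invariant circle, and each solution starting in an $\eps$-independent neighborhood converges exponentially to a single orbit on it. The same is true for data in any compact part of the unperturbed basin of attraction. All constants are uniform in $c$, so the transport field need not be small: only its slope has to be. Unless $\eps|c|$ is too large, the neighborhood may even be measured in $L^2$.

Our second result identifies the flow on the circle with a small \emph{relative} error. It yields a dichotomy between locking and periodic drift that holds for every $c$, including the edges of the locking range and degenerate effective potentials. In the situation of \eqref{eq:old2} it gives, without any parity assumption,
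\[
 \|u(t)-\psi_{*,\eps}\|_{H^1}\le C\eu^{\lambda_\eps t}\|u_0-\psi_{*,\eps}\|_{H^1},
\]
where $\lambda_\eps$ is the critical eigenvalue and $C$ does not depend on $\eps$.

The proofs rest on a Lyapunov norm for the linearization that tolerates transport terms of small slope. Its leading part is the damped linearized Hamiltonian, in the spirit of the damping estimates of \cite{HJPR,Zumbrun}. With this norm we run the classical graph transform in continuous time. The relative error bound comes from comparing the invariant circle with a curve of stationary states, each belonging to a different drift.

\subsection{Physical background of the problem}
A Kerr resonator driven by a main laser and a weak second laser is modeled by \eqref{eq:LLE} with $V=0$ and $F=\eu^{\iu nx}$, in the frame that moves with the beat pattern of the two lasers \cite{GJKR}. An approximate version of this model has $F=0$ and a cosine potential \cite[App.~A]{BPR}. In both cases $c$ measures the mismatch between the repetition rate of the comb and the beat of the lasers. It is tuned freely in experiments. Stationary solutions represent synchronized combs. In the physics literature synchronization is described by Adler's equation \cite{Adler}, see for instance \cite{Moille}. Theorem~\ref{thm:lock} and Corollary~\ref{cor:adler} justify this description for all times.

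\subsection{Set-up, spectral assumption, and the main results}
We regard $L^2$ and $H^s$ on $\T$ as real Hilbert spaces, with $\langle u,v\rangle=\Re\int_\T u\bar v\,\de x$. Spectra refer to complexifications, and $\|\cdot\|$ is the $H^1$-norm. Unless indicated otherwise, the constants in $\ls$, $\simeq$ and $O(\cdot)$ are independent of $\eps$, $c$, time, position and the data. We put
\[
 W=c+\eps V,\qquad N(u)=-(1+\iu\omega)u+\iu|u|^2u+f .
\]
Let $\psi$ be a nonconstant solution of $\iu d\psi''+N(\psi)=0$ on $\T$, and write
\[
 \psi_\sigma=\psi(\cdot-\sigma),\qquad L_\sigma=\iu d\partial_x^2+\partial_uN(\psi_\sigma),\qquad L=L_0 .
\]
Our only hypothesis on $\psi$ is that of \cite{Bengel}.

\begin{Assumption}\label{ass}
Zero is an algebraically simple eigenvalue of $L$, and the remaining spectrum lies in $\{\Re\lambda\le-\rho\}$ for some $\rho\in(0,1]$.
\end{Assumption}

Let $\phi$ solve $L^*\phi=0$ with $\langle\psi',\phi\rangle=1$, and put $\phi_\sigma=\phi(\cdot-\sigma)$. Both $\psi$ and $\phi$ solve analytic ordinary differential equations and are therefore real-analytic. If $\ell$ is the minimal period of $\psi$, then $\phi$ is $\ell$-periodic by uniqueness, and $\sigma\mapsto\psi_\sigma$ embeds $\T_\ell=\R/\ell\Z$ into $H^1$. We call the image $\M_0$. The effective potential is
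\[
 \Veff(\sigma)=\langle V\psi_\sigma'+F,\phi_\sigma\rangle,\qquad \sigma\in\T_\ell .
\]

\begin{Theorem}\label{thm:main}
Let Assumption~\textup{\ref{ass}} hold, and fix $\kappa\in(0,\rho)$, an integer $k\ge3$, and $M>0$. There are $\delta,\eps_0,C>0$ such that the following holds for all $\eps\in[0,\eps_0)$, all $c\in\R$, and all $V,F$ with $\|V\|_{W^{1,\infty}}+\|F\|\le M$.
\begin{itemize}
\item[(i)] \textbf{Invariant circle:} There are a $C^k$-embedding $\Psi\colon\T_\ell\to H^1$ and $g\in C^k(\T_\ell,\R)$ with
\[
 \|\Psi-\psi_\bullet\|_{C^k(\T_\ell,H^1)}\le C\eps,\qquad \|g+c+\eps\Veff\|_{C^k}\le C\eps^2,
\]
such that $\Psi(\theta(t))$ solves \eqref{eq:LLE} whenever
\begin{equation}\label{eq:ODE}
 \dot\theta=g(\theta).
\end{equation}
\item[(ii)] \textbf{Asymptotic phase:} Let $\M=\Psi(\T_\ell)$, and let $\B$ be the set of $u_0\in H^1$ whose solution is global and approaches $\M$ in $H^1$. Then $\B$ is open, and there is a $C^1$-submersion $\Theta\colon\B\to\T_\ell$ such that $\eu^{\kappa t}\|u(t)-\Psi(\theta(t))\|$ is bounded on $[0,\infty)$, where $\theta$ solves \eqref{eq:ODE} with $\theta(0)=\Theta(u_0)$. If $\dist_{H^1}(u_0,\M_0)<\delta$, then $u_0\in\B$ and
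\begin{equation}\label{eq:phase}
 \|u(t)-\Psi(\theta(t))\|\le C\eu^{-\kappa t}\dist_{H^1}(u_0,\M)\qquad\text{for all }t\ge0 .
\end{equation}
\item[(iii)] \textbf{The whole basin:} Denote by $\B_0,\Theta_0$ the objects in \textup{(ii)} for $c=\eps=0$, and let $K\subset\B_0$ be compact in $H^1$. For $\eps$ below a threshold that depends on $K$ but not on $c$, we have $K\subset\B$ and $\|u(t)-\Psi(\theta(t))\|\le C_K\eu^{-\kappa t}$ for $u_0\in K$. Moreover, $\Theta\to\Theta_0$ as $\eps\to0$, uniformly on $K$ and in $c$.
\item[(iv)] \textbf{Data in $L^2$:} Suppose that $\eps|c|\,\|V'\|_{L^\infty}<\eps_0$, and let $u_0\in L^2$ with $\dist_{L^2}(u_0,\M_0)<\delta$. Then \eqref{eq:LLE} has a unique solution in $C([0,\infty),L^2)\cap L^4_{\rm loc}([0,\infty)\times\T)$, and for some solution $\theta$ of \eqref{eq:ODE},
\begin{equation}\label{eq:phaseL2}
 \|u(t)-\Psi(\theta(t))\|_{L^2}\le C\eu^{-\kappa t}\dist_{L^2}(u_0,\M)\qquad\text{for all }t\ge0 .
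\end{equation}
If in addition $u_0\in H^1$, with arbitrarily large norm, then $u_0\in\B$ and $\theta(0)=\Theta(u_0)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:lock}
In the setting of Theorem~\textup{\ref{thm:main}}, let $\eps>0$. There is a real-analytic function $\Ve\colon\T_\ell\to\R$, independent of $c$, with $\|\Ve-\Veff\|_{C^k}\le C\eps$ and
\begin{equation}\label{eq:factor}
 g(\sigma)=-\big(1+O(\eps^2)\big)\big(c+\eps\Ve(\sigma)\big)\qquad\text{uniformly in }\sigma\in\T_\ell,\ c\in\R .
\end{equation}
Put $c_-=-\eps\max\Ve$ and $c_+=-\eps\min\Ve$.
\begin{itemize}
\item[(i)] \textbf{Locking:} Let $c\in[c_-,c_+]$. The stationary solutions in $\B$ are the states $\Psi(\sigma_*)$ with $c+\eps\Ve(\sigma_*)=0$, and every solution in $\B$ converges to one of them. The limit is $\Psi(\sigma_*)$ if and only if \eqref{eq:ODE} carries $\Theta(u_0)$ to $\sigma_*$. If $\Theta(u_0)=\sigma_*$, the convergence is $O(\eu^{-\kappa t})$. Otherwise the zero $\sigma_*$ has a finite order $j$, and for large $t$, with constants depending on the solution and the parameters,
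\[
 \|u(t)-\Psi(\sigma_*)\|\simeq\begin{cases}\eu^{\lambda t},& j=1,\\ t^{-1/(j-1)},& j\ge2.\end{cases}
\]
Here $\lambda=g'(\sigma_*)=-(1+O(\eps^2))\,\eps\Ve'(\sigma_*)$ is an eigenvalue of the linearization about $\Psi(\sigma_*)$.
\item[(ii)] \textbf{Drift:} Let $c\notin[c_-,c_+]$. Then $\M$ is a time-periodic orbit with minimal period
\begin{equation}\label{eq:period}
 T_{\rm per}=\big(1+O(\eps^2)\big)\int_0^\ell\frac{\de\sigma}{|c+\eps\Ve(\sigma)|}.
\end{equation}
Every solution in $\B$ converges to a time translate of it at rate $\eu^{-\kappa t}$.
\end{itemize}
\end{Theorem}

The first corollary treats the situation of \eqref{eq:old2}.

\begin{Corollary}\label{cor:rate}
Let $c=0$, $\Veff(\sigma_*)=0$ and $\Veff'(\sigma_*)>0$. Let $J\subset\T_\ell$ be a closed arc that contains $\sigma_*$ and no other zero of $\Veff$. There are $\eps_J,\delta_J,C_J>0$ such that for $\eps\in(0,\eps_J)$ there is a stationary solution $\psi_{*,\eps}=\psi_{\sigma_*}+O(\eps)$ with the following properties. Its linearization has an eigenvalue $\lambda_\eps=-\eps\Veff'(\sigma_*)+O(\eps^2)$. If $X\in\{H^1,L^2\}$, $\sigma_0\in J$ and $\|u_0-\psi_{\sigma_0}\|_X<\delta_J$, then
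\[
 \|u(t)-\psi_{*,\eps}\|_X\le C_J\,\eu^{\lambda_\eps t}\|u_0-\psi_{*,\eps}\|_X\qquad\text{for all }t\ge0 .
\]
\end{Corollary}

The second corollary covers the potentials and pumps that occur in optics.

\begin{Corollary}\label{cor:adler}
Let $n\ge1$, fix $V$ and $F$, and let $\eps>0$ be small.
\begin{itemize}
\item[(i)] If $V$ and $F$ contain only the Fourier modes $0,\pm n$ and $\Veff$ is nonconstant, then the mean speed of the wave obeys Adler's law
\[
 \ell/T_{\rm per}=(1+O(\eps))\sqrt{(c-c_-)(c-c_+)}\qquad\text{uniformly in }c\notin[c_-,c_+].
\]
\item[(ii)] If $V$ and $F$ are trigonometric polynomials of degree at most $n$ and $\ell=2\pi/m$, then $c_+-c_-=O(\eps^{\lceil m/n\rceil})$.
\end{itemize}
\end{Corollary}

For $F=0$, both theorems apply to every transport field $W$ with $\|W'\|_{L^\infty}$ small. No H\"older norm of lower order can replace this quantity.

\begin{Proposition}\label{prop:sharp}
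Let $F=0$, $\nu\in(0,1)$ and $\eta,R>0$. There are a smooth $W$ with $\|W\|_{C^\nu}<\eta$ and a smooth $u_0$ with $\|u_0-\psi\|<\eta$ such that the solution of \eqref{eq:LLE} leaves the ball $\{\|u\|\le R\}$.
\end{Proposition}

\begin{Remark}
If $c=0$ and $\|u_0-\psi_{\sigma_0}\|\ls\eps$, then \eqref{eq:phase} gives \eqref{eq:old1} with $\sigma=\theta$. The exponent in Corollary~\ref{cor:rate} is optimal by Theorem~\ref{thm:lock}~(i). The corollary guarantees a given accuracy after a time of order $\eps^{-1}$, whereas \eqref{eq:old2} requires a time of order $\eps^{-2}$.
\end{Remark}

\begin{Remark}
In \cite{Bengel}, evenness serves to show that $\langle\partial_u^2N(\psi)[\psi',\psi'],\phi\rangle=0$. This identity holds for every wave, because differentiating the stationary equation twice gives $\partial_u^2N(\psi)[\psi',\psi']=-L\psi''$.
\end{Remark}

\begin{Remark}
By analyticity, all zeros of $c+\eps\Ve$ are simple for all but finitely many $c\in[c_-,c_+]$. For these $c$, every solution in $\B$ converges to a stable stationary state, unless it starts on one of the finitely many $C^1$-hypersurfaces $\Theta^{-1}(\sigma_*)$ with $\Ve'(\sigma_*)<0$. In Corollary~\ref{cor:adler}~(ii) with $m>n$, the function $\Veff$ is constant, so \eqref{eq:old2} does not apply, while Theorem~\ref{thm:lock} does.
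\end{Remark}

\begin{Remark}
The restriction on $c$ in Theorem~\ref{thm:main}~(iv) is void for the two-laser model, where $V=0$, and it holds throughout the locking range for small $\eps$. We do not know whether it can be removed in general.
\end{Remark}

\subsection{Organization of the paper}
Section~\ref{sec:lin} provides the linear estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonlin}, and Theorem~\ref{thm:lock} and the corollaries in Section~\ref{sec:lock}. Appendix~\ref{sec:app} contains the proof of Proposition~\ref{prop:sharp}.

\section{Spectral and linear analysis}\label{sec:lin}
Let $\D=\iu d\partial_x^2+W\partial_x$, acting in $H^1$ with domain $H^3$. Integration by parts gives
\[
 \langle\D w,w\rangle_{H^1}=\frac12\int_\T W'\big(|w'|^2-|w|^2\big)\,\de x .
\]
The operators $\lambda\pm\D\colon H^3\to H^1$ are Fredholm of index zero. By the Lumer--Phillips theorem, $\D$ generates a $C^0$-group with
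\begin{equation}\label{eq:group}
 \|\eu^{t\D}\|_{H^1\to H^1}\le\eu^{\|W'\|_{L^\infty}|t|/2}.
\end{equation}
Since $N$ is a polynomial map on $H^1$, equation \eqref{eq:LLE} generates a local flow $\Phi^t$ on $H^1$, which depends smoothly on the data. Solutions continue as long as they stay bounded. They and their derivatives with respect to the data are continuous in $H^1$ and continuously differentiable in $H^{-1}$.

\subsection{Decay of the semigroup}
We write $L=-1-\iu A$, where $Aw=-dw''+\omega w-2|\psi|^2w-\psi^2\bar w$ is symmetric. The quadratic form $E_0(w)=\sgn(d)\langle Aw,w\rangle$ on $H^1$ differs from $|d|\|w'\|_{L^2}^2$ by an $L^2$-bounded form. Since $\langle Aw,\iu Aw\rangle=0$, it satisfies
\begin{equation}\label{eq:E0}
 E_0(\eu^{tL}w)=\eu^{-2t}E_0(w).
\end{equation}
Let $Pw=w-\langle w,\phi\rangle\psi'$ be the stable spectral projection. Exponential decay of $\eu^{tL}P$ is known \cite{SS}. We include a proof because we need the full range of rates.

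\begin{Lemma}\label{lem:decay}
For every $\mu<\rho$ we have $\|\eu^{tL}P\|_{L^2\to L^2}\ls\eu^{-\mu t}$ for $t\ge0$.
\end{Lemma}
\begin{proof}
By \eqref{eq:E0}, $\|\eu^{tL}w\|\le C(\eu^{-t}\|w\|+\|\eu^{tL}w\|_{L^2})$ with $C$ independent of $t\ge0$. For fixed $t$ we have $\|\eu^{tL}w\|_{L^2}\le C_t\|w\|_{L^2}\le\eu^{-t}\|w\|$ if $w$ contains only sufficiently high Fourier modes. So $\eu^{tL}$ is within $2C\eu^{-t}$ of an operator of finite rank on $H^1$, and its essential growth bound is at most $-1$. The growth bound of a $C^0$-semigroup is the maximum of its essential growth bound and the spectral bound of its generator \cite[Cor.~IV.2.11]{EN}. On $PH^1$ it is therefore at most $-\rho$. The isomorphism $L-1\colon H^1\to H^{-1}$ commutes with $\eu^{tL}P$ and transfers the decay to $H^{-1}$. Interpolation gives the claim.
\end{proof}

\subsection{Linear estimates with transport}
From now on we fix $\mu\in(\kappa,\rho)$. In the next lemma the drift enters only through the combination $\dot\sigma+W$. This is the source of the uniformity in $c$.

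\begin{Lemma}\label{lem:key}
There are seminorms $|\cdot|_\sigma$ on $H^1$, $\sigma\in\T_\ell$, such that $(\sigma,w)\mapsto|w|_\sigma$ is continuous, $\|w\|\simeq|w|_\sigma+|\langle w,\phi_\sigma\rangle|$, and the following holds. Let $I$ be an interval, $\sigma\in C^1(I)$ and $G\in C(I,H^1)$, and let $w\in C(I,H^1)\cap C^1(I,H^{-1})$ solve
\begin{equation}\label{eq:lin}
 w_t=L_{\sigma(t)}w+Ww'+G .
\end{equation}
Put $\alpha(t)=\|\dot\sigma(t)+W\|_{W^{1,\infty}}$. Then, in the sense of distributions,
\[
 \frac{\de}{\de t}|w|_\sigma\le-\mu|w|_\sigma+C\big(\alpha\|w\|+\|G\|\big),\qquad
 \Big|\frac{\de}{\de t}\langle w,\phi_\sigma\rangle\Big|\le C\big(\alpha\|w\|+\|G\|\big).
\]
\end{Lemma}
\begin{proof}
For $\Lambda>0$ define
\[
 E(w)=E_0(w)+\Lambda\int_0^\infty\eu^{2\mu t}\|\eu^{tL}Pw\|_{L^2}^2\,\de t,
\]
and let $E(\cdot,\cdot)$ be the associated symmetric bilinear form. By Lemma~\ref{lem:decay}, and because $\eu^{tL}$ is a group, the integral is comparable to $\|Pw\|_{L^2}^2$. For smooth $q\in PH^1$, \eqref{eq:E0} gives
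\[
 2E(q,Lq)=-2\mu E(q)-2(1-\mu)E_0(q)-\Lambda\|q\|_{L^2}^2 .
\]
We fix $\Lambda$ so large that $E(q)\simeq\|q\|^2$ and $E(q,Lq)\le-\mu E(q)$ for such $q$, and we set $|w|_\sigma=E\big(P[w(\cdot+\sigma)]\big)^{1/2}$. This is $\ell$-periodic in $\sigma$, since translation by $\ell$ commutes with $A$, $L$ and $P$. The form $E(w)-|d|\|w'\|_{L^2}^2$ is $L^2$-bounded, and $\langle q',(aq')'\rangle=\frac12\int a'|q'|^2$ for real Lipschitz $a$. Hence
\begin{equation}\label{eq:comm}
 |E(q,aq')|\ls\|a\|_{W^{1,\infty}}\|q\|^2 .
\end{equation}

The function $y=w(t,\cdot+\sigma(t))$ solves $y_t=Ly+ay'+\tilde G$, where $a=\dot\sigma+W(\cdot+\sigma)$ and $\tilde G=G(t,\cdot+\sigma)$. Pairing with $\phi$ gives the second estimate. For the first, suppose that $y$ is smooth in $x$. Then $q=Py$ solves
\[
 q_t=Lq+aq'+\big[\langle y,\phi\rangle a\psi''-\langle ay',\phi\rangle\psi'+P\tilde G\big].
\]
The bracket is $O(\alpha\|w\|+\|G\|)$ in $H^1$. By \eqref{eq:comm},
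\[
 \frac12\frac{\de}{\de t}E(q)\le-\mu E(q)+CE(q)^{1/2}\big(\alpha\|w\|+\|G\|\big),
\]
which implies the claim.

In general, let $\mathcal J_n$ be a standard mollifier in $x$ at scale $1/n$. Then $\mathcal J_ny$ solves the same equation with $\tilde G$ replaced by
\[
 \tilde G_n=\mathcal J_n\tilde G+[\mathcal J_n,\partial_uN(\psi)]y+[\mathcal J_n,a\partial_x]y .
\]
Friedrichs' lemma \cite{Friedrichs} states that $[\mathcal J_n,a\partial_x]$ has norm $O(\|a'\|_{L^\infty})$ on $L^2$ and tends to zero strongly. Since $\partial_x[\mathcal J_n,a\partial_x]y=[\mathcal J_n,a']y'+[\mathcal J_n,a\partial_x]y'$, it follows that $\tilde G_n(t)\to\tilde G(t)$ in $H^1$, boundedly on compact time intervals. We pass to the limit in the integrated inequality.
\end{proof}

\section{Nonlinear dynamics: proof of Theorem~\ref{thm:main}}\label{sec:nonlin}
We first introduce coordinates near $\M_0$. The $\sigma$-derivative of $\langle u-\psi_\sigma,\phi_\sigma\rangle$ is $1+O(\|u-\psi_\sigma\|_{L^2})$, and $\M_0$ is a compact embedded circle. The implicit function theorem thus provides a map $S$ from a tubular $L^2$-neighborhood of $\M_0$ to $\T_\ell$ such that $\sigma=S(u)$ is the unique position for which
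\[
 u=\psi_\sigma+v,\qquad \langle v,\phi_\sigma\rangle=0,\qquad \|v\|_{L^2}\ll1 .
\]
On a slightly smaller neighborhood, $S$ is Lipschitz and smooth with bounded derivatives. In particular, $\|v\|\ls\dist_{H^1}(u,\M_0)$.

For small $r_0>0$, let $\Tube$ be the open subset of $H^1$ on which $|v|_\sigma<r_0$. Below, $r_0$ is decreased finitely many times, and $\eps_0$ and $\delta$ are then chosen small relative to $r_0$.

Put $\Non_\sigma(v)=N(\psi_\sigma+v)-N(\psi_\sigma)-\partial_uN(\psi_\sigma)v$. In these coordinates \eqref{eq:LLE} reads
\[
 v_t=L_\sigma v+Wv'+(\dot\sigma+W)\psi_\sigma'+\eps F+\Non_\sigma(v).
\]
Differentiating the constraint gives $\langle v_t,\phi_\sigma\rangle+\dot\sigma\langle v',\phi_\sigma\rangle=0$. Using $L_\sigma^*\phi_\sigma=0$, we arrive at
\begin{equation}\label{eq:mod}
 \dot\sigma=-c+b(\sigma,v),\qquad v_t=L_\sigma v+Wv'+\G(\sigma,v),
\end{equation}
where
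\begin{align*}
 b(\sigma,v)&=-\frac{\eps\Veff(\sigma)+\langle\eps Vv'+\Non_\sigma(v),\phi_\sigma\rangle}{1+\langle v',\phi_\sigma\rangle},\\
 \G(\sigma,v)&=(b(\sigma,v)+\eps V)\psi_\sigma'+\eps F+\Non_\sigma(v).
\end{align*}
The maps $b$ and $\G$ do not depend on $c$. They are smooth in $\sigma\in\T_\ell$ and small $v\in H^1$, with values in $\R$ and $H^1$, because $\sigma$-derivatives never fall on $V$ or $F$. Their derivatives of each order are bounded, and for each fixed $j\ge0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
 \|\partial_\sigma^j(b,\G)\|\ls\eps+\|v\|^2,\qquad \|\partial_\sigma^j\partial_v(b,\G)\|\ls\eps+\|v\|,\\
 |\partial_\sigma^j(b+\eps\Veff)|\ls(\eps+\|v\|)\|v\| .
\end{gathered}
\end{equation}
Along any solution in $\Tube$, the quantity $\alpha$ of Lemma~\ref{lem:key} satisfies $\alpha=\|b+\eps V\|_{W^{1,\infty}}\ls\eps+\|v\|^2$.

\begin{Lemma}\label{lem:trap}
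Solutions starting in $\Tube$ are global, remain in $\Tube$, and satisfy $\|v(t)\|\ls\eu^{-\kappa t}\|v(0)\|+\eps$.
\end{Lemma}
\begin{proof}
As long as $u\in\Tube$, Lemma~\ref{lem:key} and \eqref{eq:bounds} give
\[
 \frac{\de}{\de t}|v|_\sigma\le-\mu|v|_\sigma+C(\eps+|v|_\sigma^2)\le-\kappa|v|_\sigma+C\eps,
\]
provided $Cr_0\le\mu-\kappa$. If $C\eps_0<\kappa r_0$, the solution cannot reach $|v|_\sigma=r_0$, and the claims follow.
\end{proof}

\subsection{The invariant circle: proof of Theorem~\ref{thm:main} (i)}
We let $\M_0$ evolve under the flow and show that it converges.

\begin{Lemma}\label{lem:graph}
For every $t\ge0$ we have $\Phi^t(\M_0)=\{\psi_\sigma+h(t,\sigma):\sigma\in\T_\ell\}$, where $\langle h(t,\sigma),\phi_\sigma\rangle=0$ and $\|\partial_\sigma^jh(t,\sigma)\|\ls\eps$ for $0\le j\le k+1$.
\end{Lemma}
\begin{proof}
Let $\Sigma_t(s)=S(\Phi^t\psi_s)$. Then $\Sigma_0$ is the identity of $\T_\ell$. Let $[0,t_*)$ be the maximal interval on which $\partial_s\Sigma_t>0$ everywhere. On this interval $\Sigma_t$ is a diffeomorphism, so $h$ is well defined. All $h_j=\partial_\sigma^jh$ are continuous in $H^1$ and continuously differentiable in $H^{-1}$. Moreover $h(0,\cdot)=0$, and $\|h\|\ls\eps$ by Lemma~\ref{lem:trap}. With $\beta(t,\sigma)=b(\sigma,h(t,\sigma))$, the system \eqref{eq:mod} becomes $\partial_t\Sigma_t=\beta(t,\Sigma_t)-c$ and
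\begin{equation}\label{eq:h}
 \partial_th+(\beta-c)\partial_\sigma h=L_\sigma h+Wh'+\G(\sigma,h).
\end{equation}

Let $1\le j\le k+1$ and suppose that $\|h_i\|\ls\eps$ for $i<j$. We differentiate \eqref{eq:h} $j$ times and evaluate along $\sigma(t)=\Sigma_t(s)$. Then $w(t)=h_j(t,\sigma(t))$ solves \eqref{eq:lin} with $\alpha\ls\eps$ and
\[
 G=\partial_\sigma^j\big[\G(\sigma,h)\big]+\sum_{i=1}^j\binom ji\Big((\partial_\sigma^iL_\sigma)h_{j-i}-(\partial_\sigma^i\beta)h_{j+1-i}\Big).
\]
Here the $\partial_\sigma^iL_\sigma$ are bounded multiplication operators. As long as $\|w\|\le1$, the chain rule shows that the first $j$ derivatives of $\beta$ and of $\G(\sigma,h)$ are $O(\eps)$. Indeed, terms with at most one $v$-derivative of $b$ or $\G$ are $O(\eps)$ by \eqref{eq:bounds}, and all other terms contain a factor $h_i$ with $i<j$. Hence $\|G\|\ls\eps$, and Lemma~\ref{lem:key} with $w(0)=0$ yields $|w|_\sigma\ls\eps$.

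Differentiating $\langle h,\phi_\sigma\rangle=0$ gives $|\langle w,\phi_\sigma\rangle|\ls\sum_{i<j}\|h_i\|\ls\eps$. Thus $\|w\|\ls\eps$. For small $\eps$ the bound $\|w\|\le1$ therefore persists on $[0,t_*)$, which completes the induction.

Finally, $\partial_t\partial_s\Sigma_t=(\partial_\sigma\beta)\,\partial_s\Sigma_t$ gives $\partial_s\Sigma_t\ge\eu^{-C\eps t}$. So $t_*=\infty$.
\end{proof}

\begin{Lemma}\label{lem:contract}
Let $u_0\in\Tube$ and $\tau\ge0$. Then $w(t)=v(t)-h(t+\tau,\sigma(t))$ satisfies $\|w(t)\|\ls\eu^{-\kappa t}\|w(0)\|$, uniformly in $\tau$.
\end{Lemma}
\begin{proof}
By \eqref{eq:mod} and \eqref{eq:h}, $w$ solves \eqref{eq:lin} with
\[
 G=\G(\sigma,v)-\G(\sigma,h)-\big(b(\sigma,v)-b(\sigma,h)\big)\partial_\sigma h .
\]
By \eqref{eq:bounds}, $\alpha\|w\|+\|G\|\ls(r_0+\eps)\|w\|$. Since $\langle w,\phi_\sigma\rangle=0$, Lemma~\ref{lem:key} gives $\frac{\de}{\de t}|w|_\sigma\le-\kappa|w|_\sigma$ for small $r_0$ and $\eps_0$.
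\end{proof}

We apply Lemma~\ref{lem:contract} with $\tau=0$ to all $u_0\in\Phi^s(\M_0)$. This gives
\[
 \sup_\sigma\|h(t+s,\sigma)-h(t,\sigma)\|\ls\eps\eu^{-\kappa t}\qquad\text{for all }s,t\ge0 .
\]
By interpolation with the $C^{k+1}$-bound, $h(t,\cdot)$ converges in $C^k(\T_\ell,H^1)$ to a limit $h_\infty$ of norm $O(\eps)$. We define
\[
 \Psi(\sigma)=\psi_\sigma+h_\infty(\sigma),\qquad g(\sigma)=-c+b(\sigma,h_\infty(\sigma)).
\]
Since $S\circ\Psi$ is the identity, $\Psi$ is an embedding, and it is uniformly bi-Lipschitz into both $H^1$ and $L^2$. For the same reason,
\begin{equation}\label{eq:dist}
 \|u-\Psi(S(u))\|_X\ls\dist_X(u,\M),\qquad X\in\{H^1,L^2\}.
\end{equation}
The estimate for $g$ follows from \eqref{eq:bounds} and the chain rule. Letting $\tau\to\infty$ in Lemma~\ref{lem:contract}, we obtain
\begin{equation}\label{eq:attract}
 \|u(t)-\Psi(\sigma(t))\|\ls\eu^{-\kappa t}\dist_{H^1}(u_0,\M)\qquad\text{for }u_0\in\Tube .
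\end{equation}
In particular, a solution that starts on $\M$ stays on $\M$, and then $\dot\sigma=g(\sigma)$ by \eqref{eq:mod}. This proves (i).

\subsection{Asymptotic phase: proof of Theorem~\ref{thm:main} (ii)}
Let $\chi^t$ be the flow of \eqref{eq:ODE}. The first three derivatives of $g$ are $O(\eps)$, so those of $\chi^t$ are $O(\eu^{C\eps|t|})$. On $\Tube$ we put $\mathcal R(u)=b(\sigma,v)-b(\sigma,h_\infty(\sigma))$. Then $\dot\sigma=g(\sigma)+\mathcal R(u)$ and $|\mathcal R(u)|\ls\|u-\Psi(\sigma)\|$. The identity $\partial_t\chi^{-t}=-g\,\partial_\sigma\chi^{-t}$ gives
\[
 \frac{\de}{\de t}\chi^{-t}(\sigma(t))=Y_t(u_0):=(\partial_\sigma\chi^{-t})\big(S(\Phi^tu_0)\big)\,\mathcal R(\Phi^tu_0).
\]
By \eqref{eq:attract}, $|Y_t(u_0)|\ls\eu^{-3\kappa t/4}\dist_{H^1}(u_0,\M)$. Hence the limit
\[
 \Theta(u_0)=\lim_{t\to\infty}\chi^{-t}(\sigma(t))=S(u_0)+\int_0^\infty Y_t(u_0)\,\de t
\]
exists, and
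\begin{equation}\label{eq:Theta}
 \Theta\circ\Phi^t=\chi^t\circ\Theta,\qquad |\Theta(u_0)-S(u_0)|\ls\dist_{H^1}(u_0,\M).
\end{equation}
Applied to $u(t)$ in place of $u_0$, the last estimate and \eqref{eq:attract} give $|\theta(t)-\sigma(t)|\ls\eu^{-\kappa t}\dist_{H^1}(u_0,\M)$. This proves \eqref{eq:phase}.

Next we show that $\Theta$ is $C^1$ on $\Tube$. A first variation $w=\partial_u\Phi^t(u_0)w_0$ solves \eqref{eq:lin} with $G=(\partial_uN(u)-\partial_uN(\psi_\sigma))w$, so $\|G\|\ls r_0\|w\|$. Adding the two estimates of Lemma~\ref{lem:key} yields $\|\partial_u\Phi^t\|\ls\eu^{Cr_0t}$. Second variations solve the same equation with the additional source $\partial_u^2N(u)[w_1,w_2]$, so $\|\partial_u^2\Phi^t\|\ls(1+t)\eu^{2Cr_0t}$. For small $r_0$ and $\eps_0$ we thus have on $\Tube$
\[
 |Y_t|\ls\eu^{-3\kappa t/4},\qquad\|\partial_u^2Y_t\|\ls\eu^{\kappa t/4}.
\]
Taylor's formula with increments of size comparable to $\eu^{-\kappa t/2}$ gives $\|\partial_uY_t\|=O(\eu^{-\kappa t/4})$, locally uniformly in $\Tube$. Hence $\Theta\in C^1(\Tube)$. As $\Theta\circ\Psi$ is the identity, $\partial_u\Theta\ne0$ near $\M$.

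Finally, $\B=\bigcup_{t\ge0}(\Phi^t)^{-1}(\Tube)$ is open. On $\B$ we define $\Theta=\chi^{-t}\circ\Theta\circ\Phi^t$ for large $t$, which is independent of $t$ by \eqref{eq:Theta}. Both $\chi^{-t}$ and $\Phi^t$ are local diffeomorphisms, and $\Phi^tu_0$ approaches $\M$. So $\Theta$ is a $C^1$-submersion, and the remaining claim follows from \eqref{eq:phase}.

\subsection{The whole basin: proof of Theorem~\ref{thm:main} (iii)}
Let $\Phi_0^t$ be the flow for $c=\eps=0$, and let $0<\eta<\delta/2$. By (ii) and compactness, there is $T$ such that $\|\Phi_0^Tu_0-\psi_{\Theta_0(u_0)}\|<\eta$ for all $u_0\in K$.

The function $\bar u(t)=(\Phi_0^tu_0)(\cdot+ct)$ solves \eqref{eq:LLE} with $\eps=0$. Hence $\mathcal J_n\bar u$ solves \eqref{eq:LLE} up to the residual
\[
 \mathcal J_nN(\bar u)-N(\mathcal J_n\bar u)-\eps V\partial_x\mathcal J_n\bar u-\eps F .
\]
The set $\{\Phi_0^tu_0:u_0\in K,\ 0\le t\le T\}$ is compact in $H^1$, and $\mathcal J_n$ and $N$ commute with translations. So the residual is $o(1)+O(n\eps)$ in $H^1$ as $n\to\infty$, uniformly in $u_0$, $t$ and $c$. We take $n\simeq\eps^{-1/2}$. By \eqref{eq:group} and Gronwall's lemma, $\Phi^tu_0$ exists on $[0,T]$ for small $\eps$, and $\Phi^tu_0-\bar u(t)\to0$ in $H^1$ as $\eps\to0$, with the same uniformity.

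Thus $\|\Phi^Tu_0-\psi_{\Theta_0(u_0)-cT}\|<2\eta$ for small $\eps$. Applying (ii) from time $T$ on gives $K\subset\B$ and the decay estimate. By \eqref{eq:Theta},
\[
 \Theta(u_0)-cT+O(\eps T)=\Theta(\Phi^Tu_0)=\Theta_0(u_0)-cT+O(\eta+\eps).
\]
Since $\eta$ is arbitrary, $\Theta\to\Theta_0$ uniformly.

\subsection{Data in $L^2$: proof of Theorem~\ref{thm:main} (iv)}
As in \cite{MOT}, we use a Strichartz estimate. If $z_t=\iu dz''+G$ on an interval $I=[0,\tau]$ with $\tau\le1$, then
\[
 \|z\|_{C(I,L^2)}+\|z\|_{L^4(I\times\T)}\ls\|z(0)\|_{L^2}+\|G\|_{L^{4/3}(I\times\T)} .
\]
This is Zygmund's inequality \cite{Zygmund} combined with duality and the Christ--Kiselev lemma \cite{CK}; see also \cite{Bourgain}. Since $\|\partial_uN(\psi)z\|_{L^{4/3}(I\times\T)}\ls\tau^{1/2}\|z\|_{L^4(I\times\T)}$, subdividing the time interval gives the same estimate for $z_t=Lz+G$ on any $[0,T]$, with a constant $C_T$.

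\medskip\noindent\emph{Step 1: a gauge transformation.}
Let $\bar V$ be the mean of $V$, and put $\bar c=c+\eps\bar V$ and $\zeta(x)=\frac{\eps}{2d}\int_0^x(V-\bar V)$. Then $\zeta\in W^{2,\infty}(\T)$ and
\[
 \eu^{-\iu\zeta}\D\eu^{\iu\zeta}=\iu d\partial_x^2+\bar c\,\partial_x+q,\qquad q=-d\zeta''-\iu d(\zeta')^2+\iu W\zeta' .
\]
The restriction on $c$ gives $\|q\|_{L^\infty}\ls\eps_0$. Let $\sigma_0=S(u_0)$ and $\bar u(t)=\Psi(\chi^t\sigma_0)$, and define
\[
 z(t,x)=\big(\eu^{-\iu\zeta}(u-\bar u)\big)(t,x+\sigma_0-\bar ct),\qquad
 \tilde\psi(t,x)=\big(\eu^{-\iu\zeta}\bar u\big)(t,x+\sigma_0-\bar ct).
\]
Since $\chi^t\sigma_0=\sigma_0-\bar ct+O(\eps t)$, we have $|\tilde\psi-\psi|\le C_T\eps$ on $[0,T]\times\T$. Equation \eqref{eq:LLE} is equivalent to $z_t=Lz+G(z)$ with
\[
 G(z)=q(\cdot+\sigma_0-\bar ct)z+N(\tilde\psi+z)-N(\tilde\psi)-\partial_uN(\psi)z .
\]
Thus $G(0)=0$ and, pointwise,
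\[
 |G(z_1)-G(z_2)|\le C_T\big(\eps_0+|z_1|+|z_2|+|z_1|^2+|z_2|^2\big)|z_1-z_2| .
\]

\medskip\noindent\emph{Step 2: contraction in $L^2$.}
Put $d_0=\dist_{L^2}(u_0,\M)$. By \eqref{eq:dist}, $\|z(0)\|_{L^2}\ls d_0$. If $d_0$ and $\eps_0$ are small depending on $T$, the Strichartz estimate, H\"older's inequality and the contraction principle give a solution with
\[
 \|z\|_{C([0,T],L^2)}+\|z\|_{L^4([0,T]\times\T)}\le C_Td_0,\qquad
 \|z(T)-\eu^{TL}z(0)\|_{L^2}\le C_T(\eps_0+d_0)d_0 .
\]
The same estimates on short time intervals give uniqueness in $C(L^2)\cap L^4$. Since $\langle u_0-\Psi(\sigma_0),\phi_{\sigma_0}\rangle=0$, we have $|\langle z(0),\phi\rangle|\ls\eps d_0$. Lemma~\ref{lem:decay} now yields
\[
 \dist_{L^2}(u(T),\M)\le\|z(T)\|_{L^2}\le\big(C\eu^{-\mu T}+C_T(\eps_0+d_0)\big)d_0\le\eu^{-\kappa T}d_0,
\]
if we first fix $T$ large and then take $\delta$ and $\eps_0$ small.

We iterate this step. With $\sigma_n=S(u(nT))$ we find, for $0\le s\le T$,
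\[
 \|u(nT+s)-\Psi(\chi^s\sigma_n)\|_{L^2}\ls\eu^{-\kappa nT}d_0,\qquad|\sigma_{n+1}-\chi^T\sigma_n|\ls\eu^{-\kappa nT}d_0 .
\]
The Lipschitz constant of $\chi^{-t}$ is at most $\eu^{C\eps t}$. Hence $\theta(0)=\lim_n\chi^{-nT}\sigma_n$ exists, and
\[
 |\theta(nT)-\sigma_n|\ls\sum_{j\ge n}\eu^{C\eps(j+1-n)T}\eu^{-\kappa jT}d_0\ls\eu^{-\kappa nT}d_0 .
\]
This proves \eqref{eq:phaseL2}.

\medskip\noindent\emph{Step 3: from $L^2$ to $H^1$.}
Let $u_0\in H^1$. The $H^1$-solution agrees with the solution above as long as it exists. So at each time $u=\psi_\sigma+v$ for some $\sigma$, with $\|v\|_{L^2}\le\eta:=C(\delta+\eps_0)$. Define
\begin{gather*}
 \mathcal H(u)=\int_\T\Big(\frac d2|u'|^2+\frac\omega2|u|^2-\frac14|u|^4+f\Im u\Big)\de x,\\
 \mathcal K(u)=\int_\T\Big(\frac12|u|^4+f\Im u\Big)\de x .
\end{gather*}
Equation \eqref{eq:LLE} reads $u_t=-u-\iu\nabla\mathcal H(u)+Wu'+\eps F$. Moreover $\langle\nabla\mathcal H(u),u\rangle=2\mathcal H(u)-\mathcal K(u)$ and $\langle\nabla\mathcal H(u),u'\rangle=0$. Therefore
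\[
 \frac{\de}{\de t}\mathcal H(u)=-2\mathcal H(u)+\mathcal K(u)+\eps\langle\nabla\mathcal H(u),Vu'+F\rangle,\qquad 2\mathcal H(\psi)=\mathcal K(\psi).
\]
After integration by parts, the last term of the first identity is continuous on $H^1$ and of size $O(\eps(1+\|v\|^2))$. In this form the identity extends from $H^3$-data to $H^1$-data by continuous dependence.

Put $e=\sgn(d)(\mathcal H(u)-\mathcal H(\psi))$. From $\int|v|^4\ls\|v\|_{L^2}^3\|v\|$ and $\langle v',\psi_\sigma'\rangle=-\langle v,\psi_\sigma''\rangle$ we obtain
\[
 |\mathcal K(u)-\mathcal K(\psi)|+\Big|e-\frac{|d|}2\|v\|^2\Big|\le C\eta(1+\|v\|^2).
\]
For small $\eta$, the function $\tilde e=e+C\eta$ thus satisfies $\tilde e\ge\frac{|d|}4\|v\|^2$ and
\[
 \frac{\de\tilde e}{\de t}\le-2\tilde e+C'\eta(1+\tilde e)\le-\tilde e+C'\eta .
\]
Hence the $H^1$-solution is global and $\limsup_{t\to\infty}\|v\|^2\ls\eta$. For small $\delta$ and $\eps_0$ it enters $\Tube$, so $u_0\in\B$. Since $|g'|<\kappa$, two solutions of \eqref{eq:ODE} that approach each other at rate $\eu^{-\kappa t}$ coincide. This gives $\theta(0)=\Theta(u_0)$ and completes the proof of Theorem~\ref{thm:main}.\qed

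\section{Locking and drift: proof of Theorem~\ref{thm:lock}}\label{sec:lock}
\subsection{The corrected effective potential}
For each position $\sigma$ we determine the drift $\gamma$ that holds the wave at rest there. We solve
\begin{equation}\label{eq:stat}
 \iu du''+(\gamma+\eps V)u'+N(u)+\eps F=0,\qquad u=\psi_\sigma+y,\qquad\langle y,\phi_\sigma\rangle=0
\end{equation}
for $(y,\gamma)\in H^2\times\R$, treating $\sigma$ and $\mathbf p=(\eps V,\eps F)\in W^{1,\infty}\times H^1$ as parameters. The problem is real-analytic in all variables. For $\mathbf p=0$ it has the solution $(0,0)$, where the linearization
\[
 H^2\times\R\to L^2\times\R,\qquad(y,\gamma)\mapsto\big(L_\sigma y+\gamma\psi_\sigma',\langle y,\phi_\sigma\rangle\big)
\]
is an isomorphism by Assumption~\ref{ass}. The analytic implicit function theorem and the compactness of $\T_\ell$ give a unique small solution $(y,\gamma)(\sigma,\mathbf p)$. It is analytic and vanishes for $\mathbf p=0$, so it is $O(\eps)$ in $C^k(\T_\ell,H^2\times\R)$. By uniqueness,
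\begin{equation}\label{eq:equiv}
 \gamma(\sigma,\mathbf p)=\gamma\big(0,\mathbf p(\cdot+\sigma)\big).
\end{equation}
Pairing \eqref{eq:stat} with $\phi_\sigma$ shows that
\begin{equation}\label{eq:stat2}
 \gamma=b(\sigma,y),\qquad L_\sigma y+(\gamma+\eps V)y'+\G(\sigma,y)=0 .
\end{equation}
We define $\Ve=-\gamma/\eps$. It is independent of $c$, and $\|\Ve-\Veff\|_{C^k}\ls\eps$ by \eqref{eq:bounds}.

\begin{Lemma}\label{lem:rel}
For all $\sigma\in\T_\ell$ and $c\in\R$ we have $|g(\sigma)+c-\gamma(\sigma)|\ls\eps^2|g(\sigma)|$.
\end{Lemma}
\begin{proof}
Let $\theta(t)=\chi^t\sigma$ for $t\in\R$, and put $w=h_\infty(\theta)-y(\theta)$. Then $\|w\|\ls\eps$ and $\langle w,\phi_\theta\rangle=0$. By \eqref{eq:bounds} and \eqref{eq:stat2},
\begin{equation}\label{eq:diffb}
 |g+c-\gamma|=|b(\theta,h_\infty)-b(\theta,y)|\ls\eps\|w\| .
\end{equation}
The pair $(\theta,h_\infty(\theta))$ solves \eqref{eq:mod}. Together with \eqref{eq:stat2}, this shows that $w$ solves \eqref{eq:lin} along $\theta$, with $\alpha\ls\eps$ and
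\[
 G=\G(\theta,h_\infty)-\G(\theta,y)-g\,\partial_\sigma y+(c-\gamma)y' .
\]
We have $\|y'\|+\|\partial_\sigma y\|\ls\eps$, and $|c-\gamma|\le|g|+C\eps\|w\|$ by \eqref{eq:diffb}. Hence $\|G\|\ls\eps\|w\|+\eps|g|$, and Lemma~\ref{lem:key} gives
\[
 \frac{\de}{\de t}|w|_\theta\le-\kappa|w|_\theta+C\eps|g(\theta)| .
\]
Since $\frac{\de}{\de t}g(\theta)=g'(\theta)g(\theta)$ and $|g'|\ls\eps$, we have $|g(\theta(-s))|\le\eu^{C\eps s}|g(\sigma)|$ for $s\ge0$. As $w$ is bounded, we may integrate from $-\infty$ and obtain
\[
 \|w(0)\|\ls\eps\int_0^\infty\eu^{(C\eps-\kappa)s}\,\de s\;|g(\sigma)|\ls\eps|g(\sigma)| .
\]
Inserting this into \eqref{eq:diffb} proves the lemma.
\end{proof}

\subsection{The dichotomy}
Lemma~\ref{lem:rel} gives \eqref{eq:factor}. In particular, $g$ and $c+\eps\Ve$ have the same zeros, and zeros exist if and only if $c\in[c_-,c_+]$.

If there is no zero, every solution of \eqref{eq:ODE} winds around $\T_\ell$ in the time $\int_0^\ell|g|^{-1}\de\sigma$. Part (ii) now follows from \eqref{eq:factor} and Theorem~\ref{thm:main}~(ii).

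If there is a zero, every solution of \eqref{eq:ODE} is monotone and converges to a zero $\sigma_*$. By Theorem~\ref{thm:main}~(ii), $u(t)\to\Psi(\sigma_*)$, and the convergence is $O(\eu^{-\kappa t})$ if $\theta$ is constant. A stationary solution in $\B$ must lie on $\M$, so it is one of these limits.

Suppose that $\theta$ is not constant. Then the analytic function $c+\eps\Ve$ does not vanish identically, and $\sigma_*$ has a finite order $j$. By \eqref{eq:factor}, $|\dot\theta|\simeq|\theta-\sigma_*|^j$ for large $t$. For $j\ge2$ this gives $|\theta-\sigma_*|\simeq t^{-1/(j-1)}$. For $j=1$, the expansion $g(\sigma)=\lambda(\sigma-\sigma_*)+O(|\sigma-\sigma_*|^2)$ gives $|\theta-\sigma_*|\simeq\eu^{\lambda t}$, and \eqref{eq:factor} gives the formula for $\lambda$. Since $|\lambda|<\kappa$ and $\Psi$ is bi-Lipschitz, these rates carry over to $u$.

Finally, invariance of $\M$ means that $\D\Psi+N(\Psi)+\eps F=g\,\partial_\sigma\Psi$ in $H^{-1}$. Differentiating at $\sigma_*$ shows that $\partial_\sigma\Psi(\sigma_*)$ is an eigenfunction of $\D+\partial_uN(\Psi(\sigma_*))$ with eigenvalue $g'(\sigma_*)$. This proves Theorem~\ref{thm:lock}.\qed

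\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Choose a closed arc $J'$ that contains $J$ in its interior and no further zero of $\Veff$, and identify it with a real interval. In this proof constants may depend on $J$. Since $g/\eps=-\Veff+O(\eps)$ in $C^2$, the function $g$ has a zero $\sigma_\eps=\sigma_*+O(\eps)$, and on $J'$,
\[
 g(\sigma)=-\eps(\sigma-\sigma_\eps)p(\sigma),\qquad p\ge p_0>0,\qquad|p'|\ls1,
\]
with $p_0$ independent of $\eps$. Put $\psi_{*,\eps}=\Psi(\sigma_\eps)$ and $\lambda_\eps=g'(\sigma_\eps)=-\eps p(\sigma_\eps)$. As above, $\lambda_\eps$ is an eigenvalue, and it has the stated expansion.

Estimate \eqref{eq:phase} or \eqref{eq:phaseL2} at $t=0$ shows that $|\theta(0)-\sigma_0|\ls\delta_J+\eps$ and $|\theta(0)-\sigma_\eps|\ls\|u_0-\psi_{*,\eps}\|_X$. So $\theta(0)\in J'$ for small $\delta_J$ and $\eps_J$, and then $|\theta(t)-\sigma_\eps|\le\eu^{-\eps p_0t}|\theta(0)-\sigma_\eps|$. Consequently, the integral term in
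\[
 \theta(t)-\sigma_\eps=(\theta(0)-\sigma_\eps)\exp\Big(\lambda_\eps t-\eps\int_0^t\big(p(\theta(s))-p(\sigma_\eps)\big)\,\de s\Big)
\]
is $O(1)$, uniformly in $t$ and $\eps$. The claim follows from \eqref{eq:phase} or \eqref{eq:phaseL2}, since $-\kappa<\lambda_\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adler}]
(i) Here $\Veff(\sigma)=a_0+a_1\cos(n\sigma-\vartheta)$ with $a_1>0$. So $\ell$ is a multiple of $2\pi/n$, and $\Ve$ is $2\pi/n$-periodic by \eqref{eq:equiv}. Write $c+\eps\Ve=c-c_0+c_1Y$, where $c_0=\frac12(c_++c_-)$ and $c_1=\frac12(c_+-c_-)$. Then $Y$ has range $[-1,1]$, and $Y=\cos(n\sigma-\vartheta)+O(\eps)$ in $C^2$. Hence $Y$ has exactly two critical points per period, and $Y''+n^2Y=O(\eps)$. We multiply this by $2Y'$ and integrate from the extremum at which $Y$ has the same sign. This gives
\[
 (Y')^2=n^2(1-Y^2)+O\big(\eps(1-|Y|)\big)=(1+O(\eps))\,n^2(1-Y^2).
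\]
Using $Y$ as the variable of integration in \eqref{eq:period}, we find
\[
 \frac{T_{\rm per}}\ell=\frac{1+O(\eps)}\pi\int_{-1}^1\frac{\de Y}{\sqrt{1-Y^2}\,|c-c_0+c_1Y|}=\frac{1+O(\eps)}{\sqrt{(c-c_0)^2-c_1^2}} .
\]

(ii) We count Fourier modes as in \cite{Arnold}. By \eqref{eq:equiv} and analyticity, the coefficient of $\eps^j$ in $\gamma$ is a fixed $j$-linear form evaluated at $(V,F)(\cdot+\sigma)$. It is therefore a trigonometric polynomial in $\sigma$ of degree at most $jn$. It is also $2\pi/m$-periodic, and hence constant if $jn<m$. So $c_+-c_-=\max\gamma-\min\gamma=O(\eps^{\lceil m/n\rceil})$.
\end{proof}

\appendix
\section{Sharpness of the slope condition}\label{sec:app}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $a>0$ and an integer $n\ge1$, put
\[
 W=-\frac{2a}n\sin2nx,\qquad z=\frac1n\Big(\cos nx+\frac{\iu a}{8dn^2}\cos3nx\Big),\qquad\lambda=a-\iu dn^2 .
\]
For fixed $a$ we have $\|W\|_{C^\nu}\to0$ and $\|z\|\to\sqrt\pi$ as $n\to\infty$. Using $2\sin2nx\sin nx=\cos nx-\cos3nx$, we compute
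\[
 (\D-\lambda)z=\frac{\iu a^2}{8dn^3}\big(6\sin2nx\sin3nx-\cos3nx\big),
\]
so $\|(\D-\lambda)z\|\ls a^2n^{-2}$. By \eqref{eq:group}, $\|\eu^{t\D}\|_{H^1\to H^1}\le\eu^{2at}$ for $t\ge0$. Duhamel's formula gives, for $\tau>0$,
\[
 \|\eu^{(\tau/a)\D}z\|\ge\eu^\tau\|z\|-C\tau\eu^{2\tau}an^{-2}.
\]
Consider the two solutions with data $\psi$ and $\psi+\eta z/2$, and suppose that both stay in the ball of radius $R$ up to time $\tau/a$. On this ball $N$ is bounded in $H^1$ by some $C_R$. The difference $w$ of the two solutions therefore satisfies
\[
 2R\ge\|w(\tau/a)\|\ge\frac\eta2\Big(\eu^\tau\|z\|-C\tau\eu^{2\tau}an^{-2}\Big)-\frac{2C_R\,\tau\eu^{2\tau}}a .
\]
This is false if we first choose $\tau$ with $\eta\eu^\tau/2>2R+2$, then $a$ large, and then $n$ large. For large $n$ we also have $\|W\|_{C^\nu}<\eta$ and $\|\eta z/2\|<\eta$. So one of the two data has the required property.
\end{proof}

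\end{document}
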